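\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Bin}{\mathsf{Bin}}

\title{The Sample Complexity of the Chow--Liu Algorithm\\
and of Maximum Likelihood in Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to learn a Bayesian network on $m$
variables with $k$ values each, when the graph is unknown and has in-degree at
most $d$. We show that accuracy $\epsilon$ in total variation, with confidence
$1-\delta$, requires on the order of
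$\{mk^{d+1}+md\log(em/d)+\log(1/\delta)\}/\epsilon^2$ samples, and that maximum
likelihood attains this order. In particular, the Chow--Liu algorithm is optimal
for trees over every alphabet, which was known for binary variables. For
learning a tree distribution by a tree distribution in relative entropy, the
order is $(m/\epsilon)\{k^2+\log(m/\delta)\log(mk/\epsilon)\}$, and a smoothed
Chow--Liu estimator attains it. The previous analysis of that algorithm was
cubic in $k$. The proof for relative entropy uses Guo and Richardson's bound on the moment
generating function of the multinomial likelihood ratio.
\end{abstract}

\section{Introduction}
Suppose we observe $n$ independent rows $X_1,\dots,X_n$ from an unknown
distribution $P$ on $[k]^m$, where $k\ge2$. A distribution $Q$ is \emph{Markov}
to a directed acyclic graph $G$ on $[m]$ if it factorizes as
\[
Q(y)=\prod_{v=1}^m q_v(y_v\mid y_{\pa(v)}),
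\]
where $\pa(v)$ is the parent set of $v$. This model has
$\nu_G=(k-1)\sum_v k^{|\pa(v)|}$ parameters. Let $n_v(g)$ count the rows in
which the parents of $v$ take the value $g$, and let $n_v(g,a)$ count those
among them in which $v$ takes the value $a$. The log-likelihood
$\ell(Q)=\sum_i\log Q(X_i)$ is maximized over the model by the distribution
$\hat P_G$ with factors
\[
\hat q_v(a\mid g)=n_v(g,a)/n_v(g),
\]
chosen arbitrarily when $n_v(g)=0$. When the graph is unknown, we maximize over
$G$ as well. Chow and Liu \cite{CL} showed that the maximum over trees is
attained at a maximum spanning tree for the empirical mutual informations.

We are interested in the \emph{sample complexity}: the least $n$ for which an
estimator has error at most $\epsilon$ with probability at least $1-\delta$, for
every $P$ in a given class. The error is either the total variation distance
$\TV$ or the relative entropy $\D(P\|Q)=\sum_yP(y)\log\{P(y)/Q(y)\}$. We also
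use the squared Hellinger distance $H^2(P,Q)=1-\sum_y\sqrt{P(y)Q(y)}$, which
satisfies $\TV^2\le 2H^2\le\D$.

Two papers give the sharpest analyses of the Chow--Liu algorithm known to us.
Daskalakis and Pan \cite{DP} proved that $O(m\log(m/\delta)/\epsilon^2)$ samples
suffice in total variation when $k=2$. For constant $\delta$ this matches a
lower bound of Koehler \cite{Koe}, but the argument is specific to binary
variables. Bhattacharyya, Gayen, Price, Tan and Vinodchandran \cite{BGPTV} treat
all alphabets and prove that $mk^3/\epsilon$ samples, up to logarithmic factors,
suffice in relative entropy. A tree has only about $mk^2$ parameters, so this
leaves open whether the algorithm is optimal beyond the binary case, and which
of the logarithms are needed. For larger in-degree, Brustle, Cai and Daskalakis
\cite{BCD} obtain the rate in total variation up to a logarithmic factor, using
a tournament over a fine net.

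We answer these questions up to absolute constants. Let $m\ge3$, let
$\delta\le1/8$, and let $\epsilon$ be smaller than an absolute constant. For
graphs of in-degree at most $d$, where $1\le d\le m/2$, the sample complexity in
total variation is of order
\begin{equation}\label{eq:tv}
\frac{mk^{d+1}+md\log(em/d)+\log(1/\delta)}{\epsilon^2},
\end{equation}
and maximum likelihood attains it. For trees, and among estimators that return a
distribution Markov to a tree, the sample complexity in relative entropy is of
order
\begin{equation}\label{eq:kl}
\frac m\epsilon\Big(k^2+\log\frac m\delta\,\log\frac{mk}\epsilon\Big),
\end{equation}
and the Chow--Liu tree with smoothed marginals attains it.

Recovering the graph itself is a different task, which needs lower bounds on the
strength of the edges; see \cite{BK,TAW}. We assume nothing of that kind, and
$P$ may have zeros.

\section{Bounding the likelihood ratio}
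We first recall the argument of Guo and Richardson \cite{GR} for a single
variable, which extends one of Agrawal \cite{Agr}. Let $\hat p$ be the empirical
distribution of $n$ draws from a distribution $p$ on $K$ cells. For
$0\le\lambda<1$, Jensen's inequality gives
\begin{equation}\label{eq:GR}
\E e^{\lambda n\D(\hat p\|p)}
=\sum_{x\in[K]^n}\prod_i\hat p(x_i)^\lambda p(x_i)^{1-\lambda}
\le\sum_{x\in[K]^n}\prod_i\{\lambda\hat p(x_i)+(1-\lambda)p(x_i)\}.
\end{equation}
They prove that the total mass of the mixture on the right is the same for all
$p$, and that it is at most $(1-\lambda)^{-(K-1)}$. Taking $\lambda=1/2$ yields
\begin{equation}\label{eq:GRtail}
\Pr\{n\D(\hat p\|p)>2(K+\gamma)\}\le e^{-\gamma},\qquad\gamma>0.
\end{equation}
The threshold contains no $\log n$ and no lower bound on the entries of $p$.

We need a version for the log-likelihood ratio $L_G=\ell(\hat P_G)-\ell(P)$ that
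holds when $G$ is the wrong graph, and that also controls the distance from
$\hat P_G$ to $P$. Our proof uses sample splitting and resembles \eqref{eq:GR} in two steps: we pass to a mixture of the
fitted and the true distribution, and arrange for its mass to be free of the
truth.

\subsection{A mixture of unit mass}
Let $S\subseteq[n]$ contain each index independently with probability
$\lambda\in(0,1)$, and write $\E_S$ for the average over $S$ with the data held
fixed. The product in \eqref{eq:GR} equals
$\E_S\prod_{i\in S}\hat p(x_i)\prod_{i\notin S}p(x_i)$. We will refit the first
factor on the rows outside $S$. Averages of split likelihood ratios over random
splits were introduced by Wasserman, Ramdas and Balakrishnan \cite{WRB}. Below,
$Pf$ stands for $\sum_yP(y)f(y)$.

\begin{lemma}\label{lem:mass}
For each $S$, let $f_S$ be a real function on the support of $P$ that depends on
the data only through the rows outside $S$. Then
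\[
\E\exp\Big(\E_S\sum_{i\in S}\{f_S(X_i)-\log Pe^{f_S}\}\Big)\le1 .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, the left side is at most
\[
\E_S\sum_{x_1,\dots,x_n}\ \prod_{i\in S}\frac{P(x_i)e^{f_S(x_i)}}{Pe^{f_S}}
\prod_{i\notin S}P(x_i).
\]
Fix $S$ and sum first over the rows in $S$, then over the others. The result is
one, whatever $P$ is.
\end{proof}

\begin{definition}
Let $n_v^S(g)$ and $n_v^S(g,a)$ be the counts among the rows outside $S$. Let
$Q_S$ be the distribution Markov to $G$ with factors
\[
q_v^S(a\mid g)=\frac{n_v^S(g,a)+1}{n_v^S(g)+k}.
\]
\end{definition}

The next lemma shows that refitting costs a bounded amount per parameter, for
every data set. As in the usual analysis of the add-one rule (e.g.,
\cite{KOPS}), we use
\begin{equation}\label{eq:bin}
\E\frac1{1+\Bin(r-1,\pi)}=\frac{1-(1-\pi)^r}{r\pi}\le\frac1{r\pi}.
\end{equation}

\begin{lemma}\label{lem:refit}
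Suppose that in row $i$ the variable $v$ equals $a$ and its parents equal $g$.
Then
\[
\E_S\log\frac{\hat q_v(a\mid g)}{q_v^S(a\mid g)}
\le\E_S\Big[\log\frac{\hat q_v(a\mid g)}{q_v^S(a\mid g)}\,\Big|\,i\in S\Big]
\le\frac{k-1}{(1-\lambda)n_v(g)}.
\]
\end{lemma}
\begin{proof}
Removing $i$ from $S$ adds one to both the numerator and the denominator of
$q_v^S(a\mid g)$, which can only increase it. This gives the first inequality.

Put $r=n_v(g,a)$ and $t=n_v(g)$. Given $i\in S$, we have
\[
\frac1{q_v^S(a\mid g)}=1+\frac{B'+k-1}{B+1},
\]
where $B\sim\Bin(r-1,1-\lambda)$ and $B'\sim\Bin(t-r,1-\lambda)$ are
independent. By \eqref{eq:bin}, the mean of this quantity is at most
\[
1+\frac{t-r}r+\frac{k-1}{(1-\lambda)r}
=\frac tr\Big(1+\frac{k-1}{(1-\lambda)t}\Big).
\]
Apply Jensen's inequality and $\log(1+x)\le x$.
\end{proof}

For each $v$, the sum over rows of $1/n_v(X_{i,\pa(v)})$ is the number of
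observed parent configurations, which is at most $k^{|\pa(v)|}$. Summing
Lemma~\ref{lem:refit} over $i$ and $v$ therefore gives
\begin{equation}\label{eq:refit}
\E_S\sum_{i\in S}\log\frac{Q_S(X_i)}{P(X_i)}
\ge\lambda L_G-\frac{\lambda\nu_G}{1-\lambda}.
\end{equation}
Averaging it instead over the rows with parent value $g$ gives, when
$n_v(g)\ge1$,
\begin{equation}\label{eq:rowkl}
\E_S\D\big(\hat q_v(\cdot\mid g)\,\|\,q_v^S(\cdot\mid g)\big)
\le\frac{k-1}{(1-\lambda)n_v(g)}.
\end{equation}

\begin{proposition}\label{prop:mgf}
For every $P$, every $G$ and $0<\lambda<1$, we have
$\E e^{\lambda L_G}\le\exp\{\lambda\nu_G/(1-\lambda)\}$.
\end{proposition}
\begin{proof}
Take $f_S=\log(Q_S/P)$ in Lemma~\ref{lem:mass}. Then $Pe^{f_S}\le1$, and
\eqref{eq:refit} completes the proof.
\end{proof}

\subsection{Adding the Hellinger distance}
With a square root in place of the likelihood ratio, the normalizing constant in
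Lemma~\ref{lem:mass} becomes a Hellinger affinity. This device is familiar from
the analysis of minimum complexity estimators \cite{BC,Zha}. We call $G$ a
\emph{forest} if each vertex has at most one parent.

\begin{theorem}\label{thm:mgf}
Let $P$ be any distribution on $[k]^m$. If $G$ is a forest, then
\begin{equation}\label{eq:forest}
\E\exp\Big(\tfrac14\big\{L_G+nH^2(P,\hat P_G)\big\}\Big)\le e^{3\nu_G/2}.
\end{equation}
For an arbitrary directed acyclic graph $G$,
\begin{equation}\label{eq:dag}
\E\exp\Big(\tfrac18\big\{L_G+\tfrac n{740}H^2(P,\hat P_G)\big\}\Big)
\le e^{5\nu_G/4}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\lambda=1/2$ and $A=\E_S\{|S|\,H^2(P,Q_S)\}$. For
$f_S=\frac12\log(Q_S/P)$ we have
\[
-\log Pe^{f_S}=-\log\{1-H^2(P,Q_S)\}\ge H^2(P,Q_S).
\]
Lemma~\ref{lem:mass} and \eqref{eq:refit} thus give, for every $G$,
\begin{equation}\label{eq:A}
\E\exp(L_G/4+A)\le e^{\nu_G/2}.
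\end{equation}

Now let $G$ be a forest. By induction from the roots, the marginal of
$\hat P_G$ at each vertex is the empirical marginal. So the chain rule and
\eqref{eq:rowkl} give
\[
n\,\E_S\D(\hat P_G\|Q_S)
=\sum_{v,g}n_v(g)\,\E_S\D\big(\hat q_v(\cdot\mid g)\|q_v^S(\cdot\mid g)\big)
\le2\nu_G .
\]
By the triangle inequality for $H$,
\[
H^2(P,\hat P_G)\le2H^2(P,Q_S)+\D(\hat P_G\|Q_S).
\]
Multiply by $|S|$ and average over $S$, using $\E_S|S|=n/2$ on the left and
$|S|\le n$ in the last term. This gives
$\frac n2H^2(P,\hat P_G)\le2A+2\nu_G$, and \eqref{eq:forest} follows from
\eqref{eq:A}.

In a general graph, the law of a parent set under $\hat P_G$ need not be its
empirical law. The additional argument is in Appendix~\ref{app:dag}.
\end{proof}

\section{Sample complexity}
\subsection{Total variation}
\begin{theorem}\label{thm:tv}
Let $0<\delta<1$.

\textup{(i)} Suppose $P$ is Markov to a tree, and let $\hat T$ be the Chow--Liu
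tree. Put $\nu=(k-1)\{1+(m-1)k\}$. With probability at least $1-\delta$,
\[
nH^2(P,\hat P_{\hat T})\le6\nu+4(m-2)\log m+4\log(1/\delta).
\]
In particular, $n\ge\{12mk^2+8m\log m+8\log(1/\delta)\}/\epsilon^2$ samples give
$\TV(P,\hat P_{\hat T})\le\epsilon$.

\textup{(ii)} Suppose $P$ is Markov to a graph of in-degree at most $d\le m$, and
let $\hat G$ maximize $\ell(\hat P_G)$ over such graphs. With probability at
least $1-\delta$,
\[
nH^2(P,\hat P_{\hat G})\le740\{10mk^{d+1}+8md\log(em/d)+8\log(1/\delta)\}.
\]
\end{theorem}
\begin{proof}
There are $m^{m-2}$ spanning trees, and we root each at vertex $1$. By
\eqref{eq:forest}, Markov's inequality and a union bound, with probability at
least $1-\delta$ every tree $T$ satisfies
\[
L_T+nH^2(P,\hat P_T)\le6\nu+4\log(m^{m-2}/\delta).
\]
Since $P$ is among the distributions over which the likelihood is maximized,
$L_{\hat T}\ge0$. This proves (i). For (ii), argue in the same way from
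\eqref{eq:dag}, noting that there are at most $(em/d)^{md}$ graphs and that each
has $\nu_G\le mk^{d+1}$.
\end{proof}

\subsection{Relative entropy}
For a pair $e=\{u,v\}$, let $p_e$ and $\hat p_e$ be the true and the empirical
marginal, and let $I(e)$ and $\hat I(e)$ be their mutual informations. Let $P_T$
be the distribution Markov to the tree $T$ with edge marginals $p_e$. We use two
identities of Chow and Liu \cite{CL}. If $P$ is Markov to $T^*$ and $Q$ is Markov
to $T$, then
\begin{align}
\D(P\|P_T)&=\sum_{e\in T^*}I(e)-\sum_{e\in T}I(e),\label{eq:CL1}\\
\D(P\|Q)&=\D(P\|P_T)+\sum_v\sum_gp_{\pa(v)}(g)\,
\D\big(p_v(\cdot\mid g)\|q_v(\cdot\mid g)\big).\label{eq:CL2}
\end{align}
Here $p_v(\cdot\mid g)$ is the law under $P$ of $v$ given its parent in $T$.

The unsmoothed fit can have infinite loss. We therefore fix $0<\eta\le1/2$ and
let $\tilde P$ be the distribution Markov to $\hat T$ with edge marginals
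\[
\tilde p_e=(1-\eta)\hat p_e+\eta/k^2 .
\]
These marginals agree on shared vertices. Write $\Lambda=\log(k^2/\eta)$, so that
$\Lambda\ge2$. The next two lemmas are proved in Appendix~\ref{app:lemmas}. The
first is a truncation argument in the manner of \cite{WS}, and the second follows
the approach of Mourtada \cite{Mou}.

\begin{lemma}\label{lem:W}
Suppose $\E e^{-W}\le1$ and $\E e^W\le k$. With probability at least
$1-e^{-\gamma}$, the average of $n$ independent copies of $W$ is at least
$\frac12\E W-\eta-2\Lambda\gamma/n$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Suppose $\eta\ge k^2/n$, and fix a pair $e$. With probability at least
$1-e^{-\gamma}$,
\[
\D(p_e\|\tilde p_e)\le9\D(\hat p_e\|p_e)+18\eta+(139k^2+16\Lambda\gamma)/n .
\]
\end{lemma}

\begin{theorem}\label{thm:kl}
Suppose $P$ is Markov to a tree and $k^2/n\le\eta\le1/2$. Let
$\gamma=\log(2m^3/\delta)$. With probability at least $1-\delta$,
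\[
\D(P\|P_{\hat T})\le m\Big(4\eta+\frac{8k^2+12\Lambda\gamma}n\Big),\qquad
\D(P\|\tilde P)\le m\Big(22\eta+\frac{165k^2+37\Lambda\gamma}n\Big).
\]
In particular, for $\epsilon\le1$ and $\eta=\epsilon/(44m)$, we have
$\D(P\|\tilde P)\le\epsilon$ once
$n\ge2m(165k^2+37\Lambda\gamma)/\epsilon$. This is of order \eqref{eq:kl}.
\end{theorem}
\begin{proof}
Let $P$ be Markov to $T^*$. Define the information density
\[
\imath_{uv}(y)=\log\frac{p_{uv}(y_u,y_v)}{p_u(y_u)p_v(y_v)},
\]
which has mean $I(\{u,v\})$, and let $\bar\imath_{uv}$ be its sample average.
Expanding the logarithms gives, for $e=\{u,v\}$,
\[
\hat I(e)-\bar\imath_e=\D(\hat p_e\|p_e)-\D(\hat p_u\|p_u)-\D(\hat p_v\|p_v).
\]
Each of the last two divergences lies between $0$ and the first. Hence, outside
an event of probability $e^{-\gamma}$, \eqref{eq:GRtail} with $K=k^2$ gives
\begin{equation}\label{eq:edge}
|\hat I(e)-\bar\imath_e|\le\D(\hat p_e\|p_e)\le2(k^2+\gamma)/n .
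\end{equation}

Next let $u,v,w$ be distinct, with $v$ on the path from $u$ to $w$ in $T^*$, and
put
\[
W=\imath_{vw}-\imath_{uw}=\log\frac{p(y_w\mid y_v)}{p(y_w\mid y_u)}.
\]
The variables $u$ and $w$ are independent given $v$, so
\[
\E e^{-W}\le\sum_{y_u,y_v,y_w}p(y_u,y_v)\,p(y_w\mid y_u)=1 .
\]
Also $\E e^W\le\E\{1/p(y_w\mid y_u)\}\le k$. Thus Lemma~\ref{lem:W} applies to
$W$. With probability at least $1-\delta$, its conclusion holds for all such
triples, while \eqref{eq:edge} and Lemma~\ref{lem:smooth} hold for all pairs. We
work on this event.

As in \cite{BGPTV}, we compare the two trees by exchanging edges. By Brualdi's
theorem \cite{Bru}, there is a bijection $e\mapsto e^*$ from
$\hat T\setminus T^*$ to $T^*\setminus\hat T$ such that $e^*$ lies on the path
in $T^*$ joining the ends of $e$. Write $e=\{u,z\}$ and $e^*=\{v,w\}$, with
$u,v,w,z$ in this order along the path. Then
\[
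\imath_{vw}-\imath_{uz}=(\imath_{vw}-\imath_{uw})+(\imath_{wu}-\imath_{zu}).
\]
Each bracket is either zero or the variable $W$ of a triple, namely $(u,v,w)$ and
$(z,w,u)$. Consequently
\[
\hat I(e^*)-\hat I(e)\ge\tfrac12\{I(e^*)-I(e)\}-2\eta
-\frac{4\Lambda\gamma+4(k^2+\gamma)}n .
\]
Sum over $e$. The left side sums to at most zero, because $\hat T$ is a maximum
spanning tree for $\hat I$. Now \eqref{eq:CL1} and $\Lambda\ge2$ give the first
claim.

For the second claim, take $Q=\tilde P$ in \eqref{eq:CL2}. By the chain rule, the
double sum is at most $\sum_{e\in\hat T}\D(p_e\|\tilde p_e)$, where the term for
the root is combined with that of one of its children. Lemma~\ref{lem:smooth} and
\eqref{eq:edge} bound each summand by $18\eta+(157k^2+25\Lambda\gamma)/n$.
\end{proof}

\subsection{Lower bounds}
\begin{theorem}\label{thm:lower}
There are absolute constants $c,\epsilon_0>0$ such that the following hold for
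$k\ge2$, $m\ge3$, $\epsilon\le\epsilon_0$ and $\delta\le1/8$.

\textup{(i)} Let $1\le d\le m/2$. Suppose an estimator is within $\epsilon$ of $P$
in total variation with probability at least $1-\delta$, for every $P$ Markov to
a graph of in-degree at most $d$. Then $n$ is at least $c$ times \eqref{eq:tv}.

\textup{(ii)} Suppose an estimator $Q$ is always Markov to a tree, and that
$\D(P\|Q)\le\epsilon$ with probability at least $1-\delta$ for every $P$ Markov
to a tree. Then $n$ is at least $c$ times \eqref{eq:kl}.
\end{theorem}

Part (i) is a packing argument along the lines of \cite{CDKS,Koe}, which we give
in Appendix~\ref{app:lower}. Part (ii) uses a star of noisy copies whose center
is hard to locate; compare the three-variable constructions in \cite{BGPTV}.

\begin{proof}[Proof of \textup{(ii)}]
The term $mk^2/\epsilon$ follows from (i) and Pinsker's inequality. For the other
term, let $\epsilon\le e^{-11}$ and
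\[
\rho=\frac{11\epsilon}{m\log(mk/\epsilon)}\le\frac\epsilon m .
\]
Under $P_v$, variable $v$ is uniform on $[k]$. Given its value, each other
variable independently copies it with probability $1-\rho$, and is otherwise
uniform on the remaining $k-1$ values.

Let $h(t)=-t\log t-(1-t)\log(1-t)+t\log(k-1)$. A pair containing $v$ has mutual
information $\log k-h(\rho)$. Any other pair has $\log k-h(\rho')$, where
$\rho'=2\rho-\rho^2k/(k-1)$ lies in $[7\rho/4,2\rho]$. Since $\rho\le1/16$, on
$[\rho,2\rho]$ we have
\[
h'(t)=\log\frac{(k-1)(1-t)}t\ge\log\frac{7k}{32\rho}\ge\frac12\log\frac k\rho .
\]
Suppose $Q$ is Markov to a tree in which $v$ has degree at most $m/2$. Then at
least $m/4$ of its edges avoid $v$, and \eqref{eq:CL1} and \eqref{eq:CL2} give
\[
\D(P_v\|Q)\ge\frac m4\{h(\rho')-h(\rho)\}
\ge\frac{3m\rho}{32}\log\frac k\rho\ge\frac{33}{32}\epsilon .
\]
A tree has at most one vertex of degree above $m/2$. So the estimator identifies
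$v$ with probability at least $1-\delta$ under each $P_v$.

Let $U_v$ be the set of columns of the data matrix that coincide with column $v$,
and let $\pi=(1-\rho)^n$. The likelihoods of $P_u$ and $P_v$ are equal whenever
$u\in U_v$. This has two consequences. First, the laws of the data under $P_1$
and $P_2$ agree on the event $\{2\in U_1\}$, which has probability $\pi$, so
$\pi\le2\delta$. Second, every data matrix $x$ satisfies
$\max_vP_v^{\otimes n}(x)\le\sum_vP_v^{\otimes n}(x)/|U_v|$, and
$|U_v|-1\sim\Bin(m-1,\pi)$ under $P_v$. Therefore, by \eqref{eq:bin},
\[
1-\delta\le\frac1m\sum_x\max_vP_v^{\otimes n}(x)\le\frac1{m\pi}.
\]
Multiplying the two bounds gives $\pi^2\le16\delta/(7m)\le(\delta/m)^{1/2}$.
Since $\log(1/\pi)\le2n\rho$, we conclude that
\[
n\ge\frac{\log(m/\delta)}{8\rho}
=\frac m{88\epsilon}\log\frac m\delta\,\log\frac{mk}\epsilon .\qedhere
\]
\end{proof}

\section{Discussion}
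\subsection{Comparison}
First, Theorem~\ref{thm:tv}(i) extends the theorem of \cite{DP} to all alphabets,
with explicit constants. It is stronger even for $k=2$, because
$\log(1/\delta)$ is no longer multiplied by $m$.

Second, Theorem~\ref{thm:kl} replaces the $k^3$ of \cite{BGPTV} by $k^2$, and no
logarithm multiplies this term. Their proof controls empirical conditional mutual
informations, which live on $k^3$ cells. In ours, triples enter only through the
fixed functions $W$, and everything that is fitted lives on a pair, where
\eqref{eq:GRtail} applies. A quadratic dependence on $k$, with logarithmic
factors, was obtained in \cite{BGJSV} for an online-learning estimator that
returns a mixture of trees.

Third, Theorem~\ref{thm:tv}(ii) removes the factor $\log(mk/\epsilon)$ that
multiplies $mk^{d+1}$ in \cite{BCD}, and it does so for ordinary maximum
likelihood.

\subsection{The two losses}
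The confidence level enters \eqref{eq:tv} additively, but in \eqref{eq:kl} it is
multiplied by $m\log(mk/\epsilon)$. The star explains the difference. If a leaf
is mistaken for the center, then each rare error of that leaf makes the fitted
model mispredict all the other variables. Total variation charges such a row
once, while relative entropy charges it about $m\log(k/\rho)$. Products of
logarithms also appear in the optimal high-probability rates for a single
discrete distribution \cite{Mou} and for mixtures of known densities
\cite{CLMQZ}.

Our results have three limitations. For $d\ge2$ we give no efficient way to
maximize the likelihood, and we have not optimized the constants. The order
\eqref{eq:kl} is established only for trees and for estimators that return a
tree. Finally, we do not know whether $k^2$ is necessary when one asks only for a
tree $T$ with $\D(P\|P_T)\le\epsilon$ and not for its parameters.

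\section{Application}
The Chow--Liu tree is often pruned by discarding its weak edges \cite{TAW}.
Theorem~\ref{thm:mgf} supplies a threshold that involves no unknown quantity. Let
\[
\kappa=6(k-1)^2+8\log m,
\]
and let $\hat F$ consist of the edges of $\hat T$ with $n\hat I(e)>\kappa$. Up to
a term that does not depend on the forest $F$, we have
$\ell(\hat P_F)=n\sum_{e\in F}\hat I(e)$. By Kruskal's algorithm, $\hat F$
therefore maximizes $L_F-\kappa|F|$, where $|F|$ is the number of edges.

We have $\nu_F=m(k-1)+(k-1)^2|F|$ and $\sum_Fm^{-2|F|}\le e$. Applying
\eqref{eq:forest} to each $F$ at level $\delta e^{-1}m^{-2|F|}$ shows that, with
probability at least $1-\delta$, every forest satisfies
\[
L_F-\kappa|F|+nH^2(P,\hat P_F)\le6m(k-1)+4\log(e/\delta).
\]
If $P$ is Markov to a forest with $s$ edges, then
$L_{\hat F}-\kappa|\hat F|\ge-\kappa s$, and hence
\[
nH^2(P,\hat P_{\hat F})\le6m(k-1)+\kappa s+4\log(e/\delta).
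\]
The estimator thus adapts to the unknown number of edges.

\paragraph{Nucleotide sequences}
Take $m=100$ sites, $k=4$ letters, $n=10^6$ sequences and $\delta=0.05$. For any
tree distribution, Theorem~\ref{thm:tv}(i) guarantees a total variation error of
at most $0.134$. If only $s=10$ edges are present, pruning at
$\kappa\approx90.8$ guarantees $0.074$.

\section{Conclusion}
We have determined, up to absolute constants, the sample complexity of learning a
Bayesian network of bounded in-degree in total variation, and of learning a tree
by a tree in relative entropy. For trees, the Chow--Liu algorithm is optimal in
both senses over every alphabet, with smoothing needed only for the second. The
main tool is a bound on the moment generating function of the likelihood ratio
that is free of the sample size and of the true distribution. It is obtained by
sample splitting, it resembles \cite{GR} in using a mixture of the fitted and the true distribution, and it
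remains valid when the graph is wrong.

\appendix
\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:mgf} for general graphs}\label{app:dag}
From $Q\le2P+2(\sqrt Q-\sqrt P)^2$ we get, for any distributions $P,Q$,
\begin{equation}\label{eq:change}
Qf\le2Pf+4H^2(P,Q)\qquad\text{whenever }0\le f\le1 .
\end{equation}
We also need a truncated chain rule. Inequalities of this type are standard for
Hellinger processes \cite[Chapter~V]{JS}, and we include a proof.

\begin{lemma}\label{lem:chain}
Let $Q$ and $R$ be Markov to $G$, with factors $q_v$ and $r_v$. Put
$h_v(y)=H^2(q_v(\cdot\mid y_{\pa(v)}),r_v(\cdot\mid y_{\pa(v)}))$ and
$\mu=R\min(1,\sum_vh_v)$. Then $H^2(Q,R)\le46\mu$.
\end{lemma}
\begin{proof}
Number the vertices so that parents precede children. Let $\tau(y)$ be the first
$v$ with $\sum_{u\le v}h_u>1/4$, and let $\tau=m+1$ if there is none. The event
$\{\tau\le v\}$ depends only on $y_1,\dots,y_{v-1}$. Hence we obtain a
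distribution $\bar Q$ by using the factors $q_v$ for $v<\tau$ and $r_v$ for
$v\ge\tau$.

Let $Z=\sum_{v<\tau}h_v\le1/4$ and $\Pi=\prod_{v<\tau}(1-h_v)\ge1-Z$. The
function $\sqrt{\bar QR}/\Pi$ is a product of normalized conditional
distributions, so it sums to one. Using
$\sqrt{ab}\le\frac32b+\frac12(\sqrt a-\sqrt b)^2$, we obtain
\[
H^2(\bar Q,R)=\sum_y\sqrt{\bar QR}\,\Big(\frac1\Pi-1\Big)
\le\frac43\sum_y\sqrt{\bar QR}\,Z\le2RZ+\frac13H^2(\bar Q,R).
\]
Thus $H^2(\bar Q,R)\le3\mu$. Next, $Q=\bar Q$ on $\{\tau>m\}$, and
$R(\tau\le m)\le4\mu$. By \eqref{eq:change},
\[
H^2(Q,\bar Q)\le\bar Q(\tau\le m)\le8\mu+12\mu .
\]
The triangle inequality gives $H^2(Q,R)\le2(20+3)\mu$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dag}]
Keep $\lambda=1/2$, and define
\begin{align*}
Z_S(y)&=\sum_vH^2\big(\hat q_v(\cdot\mid y_{\pa(v)}),
q_v^S(\cdot\mid y_{\pa(v)})\big),\\
\Psi_S(y)&=\min\Big\{1,\ \sum_v\frac{2(k-1)}{1+n_v^S(y_{\pa(v)})}\Big\}.
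\end{align*}
The triangle inequality, Lemma~\ref{lem:chain} with $R=Q_S$, and
\eqref{eq:change} give
\[
H^2(P,\hat P_G)\le2H^2(P,Q_S)+92\,Q_S\min(1,Z_S)
\le370\{H^2(P,Q_S)+P\min(1,Z_S)\}.
\]
By \eqref{eq:rowkl} and $2H^2\le\D$, the $v$th term of $Z_S(y)$ has $\E_S$-mean
at most $2(k-1)/\{1+n_v(y_{\pa(v)})\}$. This also holds trivially when the count
is zero. By concavity, $\E_S\min(1,Z_S)\le\Psi_\emptyset$. Multiplying the last
display by $|S|$ and averaging therefore gives
\begin{equation}\label{eq:sum}
nH^2(P,\hat P_G)\le740\,(A+nP\Psi_\emptyset).
\end{equation}

It remains to control $P\Psi_\emptyset$. Apply Lemma~\ref{lem:mass} with
$f_S=-\Psi_S$. Since $0\le\Psi_\emptyset\le\Psi_S\le1$,
\[
-\log Pe^{-\Psi_S}\ge P(1-e^{-\Psi_S})\ge\tfrac12P\Psi_\emptyset .
\]
Given $i\in S$, the count $n_v^S(X_{i,\pa(v)})$ has the law
$\Bin(n_v(X_{i,\pa(v)})-1,1/2)$. So \eqref{eq:bin} gives
\[
\E_S\sum_{i\in S}\Psi_S(X_i)
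\le\sum_{i,v}\frac{2(k-1)}{n_v(X_{i,\pa(v)})}\le2\nu_G .
\]
It follows that $\E\exp(nP\Psi_\emptyset/4)\le e^{2\nu_G}$. Combining this with
\eqref{eq:A} by the Cauchy--Schwarz inequality yields
\[
\E\exp(L_G/8+A/2+nP\Psi_\emptyset/8)\le e^{5\nu_G/4}.
\]
Now use \eqref{eq:sum} and $A\ge0$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:W} and~\ref{lem:smooth}}\label{app:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:W}]
Let $W'=\min(W,\Lambda)$. Then
\[
\E W-\E W'\le\E e^{W-\Lambda}\le\eta,\qquad
\E e^{-W'}\le1+e^{-\Lambda}\le1+\eta .
\]
Put $\phi(w)=e^{-w}-1+w$ and $\theta=1/(2\Lambda)$. We claim that
$\phi(\theta w)\le\frac\theta2\phi(w)$ for $w\le\Lambda$. For $w\le0$, the power
series gives $\phi(\theta w)\le\theta^2\phi(w)$. For $0\le w\le\Lambda$, we have
$\phi(\theta w)\le\theta^2w^2/2$ and $\phi(w)\ge w^2/(2+w)\ge\theta w^2$. This
proves the claim. Therefore
\[
\E e^{-\theta W'}\le1-\theta\E W'+\tfrac\theta2(\eta+\E W')
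\le\exp\{-\tfrac\theta2(\E W-2\eta)\}.
\]
Apply Markov's inequality to the product over the $n$ copies, and use $W\ge W'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Drop the subscript $e$ and index the $k^2$ cells by $j$. Write
\[
\D(p\|\tilde p)=\sum_j\{p_j\log(p_j/\tilde p_j)-p_j+\tilde p_j\},
\]
and call cell $j$ \emph{bad} if $p_j>4\tilde p_j$. For a cell that is not bad,
the summand is at most
$(p_j-\tilde p_j)^2/\tilde p_j\le9(\sqrt{p_j}-\sqrt{\tilde p_j})^2$. By the
convexity of $H^2$, these cells contribute at most
\[
18H^2(p,\tilde p)\le9\D(\hat p\|p)+18\eta .
\]

Only cells with $p_j>4\eta/k^2$ can be bad, and we restrict attention to them.
Put $\mu_j=np_j$ and $w_j=\log(p_jk^2/\eta)$, so that
$0<w_j\le\min(\Lambda,\mu_j)$. The bad cells contribute at most $Z/n$, where
$Z=\sum_j\mu_jw_j\mathbf 1\{j\text{ is bad}\}$. A bad cell has
$\hat p_j<p_j/2$. By the binomial Chernoff bound, all cells of a given set $B$
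are therefore bad with probability at most $\exp(-\sum_{j\in B}\mu_j/8)$. With
$\theta=1/(16\Lambda)$, expanding a product over subsets $B$ gives
\[
\E e^{\theta Z}\le\prod_j\big\{1+(e^{\theta\mu_jw_j}-1)e^{-\mu_j/8}\big\}
\le\prod_j\big(1+\theta\mu_j^2e^{-\mu_j/16}\big)\le e^{139\theta k^2}.
\]
Here we used $e^x-1\le xe^x$ and $\sup_{x>0}x^2e^{-x/16}<139$. Hence
$Z\le139k^2+16\Lambda\gamma$ with probability at least $1-e^{-\gamma}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}\label{app:lower}
We use the following result of Kontorovich \cite{Kon}. There is an absolute
constant $c_0>0$ such that, for all product measures,
\begin{equation}\label{eq:tensor}
\TV\Big(\bigotimes_jP_j,\bigotimes_jQ_j\Big)
\ge c_0\min\Big\{1,\Big(\sum_j\TV(P_j,Q_j)^2\Big)^{1/2}\Big\}.
\end{equation}

\begin{proof}
First let one variable be Bernoulli with mean $\frac12\pm2\epsilon$, and let the
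others be constant. The two laws are $4\epsilon$ apart, and their relative
entropy is at most $C\epsilon^2$. The Bretagnolle--Huber inequality gives
\begin{equation}\label{eq:two}
Cn\epsilon^2\ge\log\frac1{4\delta}\ge\frac13\log\frac1\delta .
\end{equation}

Next divide the variables into $s=\lceil m/2\rceil$ sources and
$t=\lfloor m/2\rfloor$ targets. The source vector $x$ is uniform on
$\mathcal A^s$, where $\mathcal A\subseteq[k]$. Let $r=\lfloor k/2\rfloor$, and
identify $2r$ of the letters with the pairs $(b,z)\in[r]\times\{\pm1\}$. Consider
sign functions $\sigma_j(x,b)$, $j\in[t]$, each of which depends on $b$ and on at
most $d$ sources. Under $P_\sigma$, the targets are independent given $x$, and
target $j$ takes the value $(b,z)$ with probability
\[
\frac{1+\rho z\sigma_j(x,b)}{2r},\qquad\rho=\frac{9\epsilon}{c_0\sqrt t}.
\]
We take $\epsilon_0$ small enough that $\rho\sqrt t\le1$. Then $P_\sigma$ is
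Markov to a graph of in-degree at most $d$, and its relative entropy from the law
with $\rho=0$ is at most $t\rho^2$.

Let $\Delta$ be the fraction of triples $(j,x,b)$ on which $\sigma$ and $\sigma'$
differ, and let $\Delta_j(x)$ be that fraction for fixed $j$ and $x$. Given $x$,
the two laws of target $j$ are $\rho\Delta_j(x)$ apart. Apply \eqref{eq:tensor}
and the Cauchy--Schwarz inequality, and then average over $x$. This gives
\[
\TV(P_\sigma,P_{\sigma'})\ge c_0\rho\sqrt t\,\Delta=9\epsilon\Delta .
\]
Given $M$ choices of $\sigma$ with pairwise $\Delta\ge1/4$, the estimator
therefore identifies the true one with probability at least $7/8$. Fano's
inequality yields
\begin{equation}\label{eq:fano}
\tfrac78\log M\le81n\epsilon^2/c_0^2+\log2 .
\end{equation}

We make two choices. In the first, $\mathcal A=[k]$, and each $\sigma_j$ is an
arbitrary function of $b$ and the first $d$ sources. The Gilbert--Varshamov bound
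provides
\[
\log M\ge tk^dr/8\ge mk^{d+1}/72 .
\]
If $m<16d$, then $d\log(em/d)\le4d\le k^{d+1}$, and no second choice is needed.

If $m\ge16d$, identify $\mathcal A$ with $\{\pm1\}$ and let
$\sigma_j(x,b)=\prod_{u\in U_j}x_u$, where $U_j$ is one of the
$B=\binom sd\ge(m/2d)^d$ sets of $d$ sources. Distinct parities differ on half of
the cube. So $\Delta\ge1/4$ whenever two lists $(U_j)$ differ in at least $t/2$
places. At most $2^tB^{t/2}$ lists differ from a given one in fewer places, so a
greedy selection provides
\[
\log M\ge\frac t2\log\frac B4\ge\frac{td}2\log\frac m{8d}.
\]
This is at least a constant multiple of $md\log(em/d)$. Add \eqref{eq:two} to the
instances of \eqref{eq:fano}, and use \eqref{eq:two} once more to absorb the term
$\log2$.
\end{proof}

\end{document}
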